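\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\Bx}{\operatorname{Box}}

\title{Spanning trees and logarithmic factors\\ in partial correlation testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

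\begin{abstract}
\noindent
In a directed Gaussian graphical model, the parameters at which a partial correlation is at most $\lambda$ in absolute value form a region whose volume has order $\lambda^\ell(-\ln\lambda)^{m-1}$. We give a formula for the whole pair $(\ell,m)$, in terms of minimum spanning trees. It holds for every acyclic graph and every conditioning set, on all sufficiently small and all sufficiently large parameter spaces. For the volume of distributions that are not strong-faithful, we prove the sharp bound $m\le p-1$ for all graphs on $p$ nodes. For a class that contains the decomposable and the bipartite graphs, this multiplicity is the length of a longest induced path. It is therefore NP-hard to compute.
\end{abstract}

\section{Introduction}

Methods such as the PC-algorithm \cite{SGS} learn a directed acyclic graph (DAG) by deciding which partial correlations vanish. They can fail when a nonzero partial correlation is small. Lin, Uhler, Sturmfels and B\"uhlmann \cite{LUSB} showed that the prior probability of this event is governed by two invariants of a real hypersurface, an exponent and a multiplicity. This paper studies these invariants for arbitrary DAGs, with emphasis on the multiplicity.

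We first fix notation. Let $G=(V,E)$ be a DAG with at least one edge, on the topologically ordered nodes $1,\dots,p$. Let $A$ be the matrix with a parameter $a_{uv}$ for each edge $u\to v$ and zeros elsewhere. The model is $X=A^TX+\epsilon$ with $\epsilon\sim\mathcal N(0,I)$. Its concentration matrix is $K=(I-A)(I-A)^T$, and $\Sigma=K^{-1}$. For distinct nodes $i,j$ and $S\subset V\setminus\{i,j\}$, put $R=V\setminus(S\cup\{i,j\})$ and
\[
f\,=\,\det\Sigma_{iS,jS}\,=\,\pm\det K_{iR,jR},
\]
where $iS=\{i\}\cup S$. The partial correlation $\corr(i,j|S)$ is $f$ times an analytic function without real zeros. A path from $i$ to $j$ in the skeleton is \emph{d-connecting} if its non-colliders avoid $S$ and each collider has a descendant in $S$. Here every node counts as its own ancestor and descendant. Such a path exists if and only if $f\not\equiv0$. The word \emph{triple} will always mean a triple $(i,j,S)$ with this property.

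Let $\Omega\subset\R^E$ be a compact semianalytic set with the origin in its interior. We write $V_{i,j|S}(\lambda)$ for the volume of the tube $\{a\in\Omega:|\corr(i,j|S)|\le\lambda\}$. The union of these tubes over all triples consists of the distributions that are not $\lambda$-strong-faithful, and $V_G(\lambda)$ denotes its volume. By \cite[Theorem 3.8, Corollary 3.9]{LUSB}, each of these functions satisfies
\begin{equation}\label{eq:order}
V(\lambda)\,\asymp\,\lambda^{\ell}(-\ln\lambda)^{m-1}\qquad(\lambda\to0).
\end{equation}
The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors. The pair $(\ell,m)$ is the \emph{real log canonical threshold} (RLCT). The pair of $G$ is found by taking the smallest $\ell$ among the triples, and then the largest $m$. A positive continuous prior density has no effect on (\ref{eq:order}), so we use Lebesgue measure.

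Bounds on $V_G(\lambda)$ go back to Uhler, Raskutti, B\"uhlmann and Yu \cite{URBY}. The pair $(\ell,m)$ is determined in \cite{LUSB} for complete graphs with $p\le6$, for rooted trees, for several tripartite graphs, and for all DAGs with $p\le4$. In the last case one always finds $m<p$. Draisma \cite{Draisma} proved that $\{f=0\}$ is smooth, so that $(\ell,m)=(1,1)$, if $i$ is a parent of $j$ and of every descendant of $j$ in $S$. This settles all complete graphs. Kosta and Windisch \cite{KW} found the pair for products of real linear forms. These results leave $m$ undetermined for a general DAG. A further difficulty is that $m$ can depend on $\Omega$ \cite[Example 4.8]{LUSB}.

Our main result, Theorem \ref{thm:main}, treats every triple in every DAG. We attach to the triple an explicit union of polyhedral cones and a piecewise linear cost function. Then $\ell$ is the minimal cost, and $m-1$ is the dimension of the set of minimizers. There is one version for all small $\Omega$ and one for all large $\Omega$. The formula resembles Varchenko's formula in terms of Newton polyhedra \cite{AGV}, but it needs no nondegeneracy hypothesis.

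Section \ref{sec:flow} introduces the combinatorial objects, and Section \ref{sec:volume} proves the formula. Section \ref{sec:omega} shows that its two versions bound the multiplicity on every $\Omega$, and that they agree when $\ell<1$. It also treats unequal error variances, a question raised in \cite[\S9]{LUSB}. In Section \ref{sec:bounds} we prove that $V_G(\lambda)$ has $m<p$ for all $p$. Section \ref{sec:terminal} gives a closed formula that contains both the complete graphs and the trees, and derives the hardness result.

\section{The flow graph}\label{sec:flow}

Fix a triple, and put $T=V\setminus S$ and $U=T\setminus\{i\}$. Let $x\in\R^T$ be the conditional mean of $X_T$ given $X_i=1$ and $X_S=0$. It is characterized by $x_i=1$ and $(K_{TT}\,x)_u=0$ for $u\in U$. Cramer's rule gives $x_j=\pm f/\det K_{UU}$, so we may study $x_j$ in place of the partial correlation.

We simplify the graph in four steps.
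\begin{enumerate}
\item Delete all edges that leave $S$.
\item If $j$ has no descendant in $S\cup\{i\}$, give it a new child and put that child into $S$.
\item Delete all nodes that have no descendant in $S\cup\{i\}$.
\item Delete the connected components that do not contain $i$.
\end{enumerate}
The first two steps preserve $K_{iR,jR}$. The last two preserve the conditional law of $(X_i,X_j)$ given $X_S$. Hence the RLCT on each cube $[-r,r]^E$ is unchanged. In this section and the next we assume that these steps have been carried out. Then $G$ is connected, the nodes in $S$ have no children, and every node in $U$ has a child.

\begin{defn}
The \emph{flow graph} $H$ has a node $u$ for each $u\in T$ and a node $v'$ for each $v\in V$. It has three kinds of edges:
\begin{itemize}
\item an \emph{ordinary edge} $uv'$ for each edge $u\to v$ of $G$;
\item a \emph{diagonal edge} $uu'$ for each $u\in T$;
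\item a \emph{ground edge} $g_v$, joining $v'$ to $i$, for each $v\in V$.
\end{itemize}
The ordinary and diagonal edges form a connected bipartite graph $B$. Two parallel edges count as a cycle of $H$.
\end{defn}

\begin{defn}
A \emph{weighting} $q=(h,w)$ assigns a real number $h_n$ to each node $n$ of $H$, with $h_i=0$, and a real number $w_{uv}$ to each edge of $G$. It gives the edges of $H$ the \emph{levels}
\[
\tau_{uv'}=h_u+h_{v'}+w_{uv},\qquad \tau_{uu'}=h_u+h_{u'},\qquad \tau_{g_v}=2h_{v'}.
\]
Let $\mst(q)$ be the smallest total level of a spanning tree of $H$, and define
\[
\cost(q)\,=\,\sum_{u\to v}w_{uv}\,+\,2\sum_n h_n\,-\,\mst(q).
\]
The weighting is \emph{admissible} if $w\ge0$ and every edge $e$ of $H$ lies on a cycle that has at most one ground edge and no edge of level greater than $\tau_e$. We write $\D_\infty$ for the set of admissible weightings, and $\D_0$ for the closure of the subset on which all $w_{uv}>0$.
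\end{defn}

Choosing a cycle for each edge shows that $\D_\infty$ is a finite union of closed polyhedral cones. The cycle condition is of the kind that defines the positive Bergman complex of an oriented matroid \cite{AKW}. The following example previews the main theorem.

\begin{ex}\label{ex:four}
Let $G$ have the edges $1\to3$, $2\to3$, $2\to4$, $3\to4$, and take $(i,j,S)=(1,3,\{4\})$. Here $f=\pm a_{13}(1+a_{24}^2+a_{23}a_{24}a_{34})$. By \cite[Example 4.8]{LUSB}, the RLCT is $(1,1)$ on the unit cube and $(1,2)$ on large cubes.

For $0\le s\le1$, put $h_3=1$ and $w_{13}=h_2=h_{2'}=h_{3'}=h_{4'}=s$, and set the other coordinates to zero. The two edges at $1'$ have level $0$, the two edges at $3$ have level $1+s$, and all others have level $2s$. This weighting is admissible, and its cost is $s+(2+8s)-(1+9s)=1$. This segment of minimizers accounts for $m=2$.

If an admissible weighting has $w>0$, then the cycle condition gives successively $h_{3'}>h_{4'}$, $h_2=h_{2'}>h_{4'}$ and $h_{4'}>h_3$. So the points with $s<1$ do not lie in $\D_0$, in agreement with $m=1$ near the origin. \qed
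\end{ex}

\section{The volume of a tube}\label{sec:volume}

For $\ast\in\{0,\infty\}$ we define
\[
\ell_\ast=\min\{\cost(q):q\in\D_\ast,\ h_j=1\},\qquad
m_\ast=1+\dim\{q\in\D_\ast: h_j=1,\ \cost(q)=\ell_\ast\}.
\]
The dimension is that of a finite union of polyhedra. The proof below shows that the minimum exists.

\begin{thm}\label{thm:main}
For every triple in every DAG there are radii $0<r_0<r_\infty$ such that the RLCT of $V_{i,j|S}(\lambda)$ equals
\[
(\ell_0,m_0)\ \text{ if }\ \Omega\subset[-r_0,r_0]^E,\qquad
(\ell_\infty,m_\infty)\ \text{ if }\ \Omega\supset[-r_\infty,r_\infty]^E.
\]
\end{thm}

The idea is to pass to coordinates in which $x_j$ is a coordinate function and all remaining relations are conservation laws on $H$.

We first let the diagonal entries vary. Let $M=\diag(d)\,(I-A)_{T,V}$ with $d\in(\R\setminus\{0\})^T$. The free entries of $M$ correspond to the edges of $B$. Since $M$ is triangular with nonzero diagonal, it has full row rank. So the equations
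\begin{equation}\label{eq:system}
x_i=1,\qquad \xi=M^Tx,\qquad (M\xi)_u=0\quad(u\in U)
\end{equation}
have a unique solution $(x,\xi)\in\R^T\times\R^V$. Its coordinate $x_j$ is $d_i/d_j$ times the former $x_j$. On compact sets of pairs $(d,a)$, this factor and the Jacobian of $(d,a)\mapsto M$ are $\asymp1$.

Orient the edges of $B$ towards the primed nodes and the ground edges towards $i$, and put
\[
\phi_{uv'}=x_uM_{uv}\xi_v,\qquad \phi_{g_v}=\xi_v^2 .
\]
By (\ref{eq:system}), $\phi$ is a circulation on $H$. Let $Z^+$ be the set of nowhere-zero circulations that are positive on the ground edges. Let $\mathcal M$ be the set of matrices $M$ for which all free entries and all $x_u$ and $\xi_v$ are nonzero.

\begin{lem}\label{lem:coord}
The complement of $\mathcal M$ has measure zero. The map $M\mapsto(x_U,\phi)$ is a $2^{|V|}$-to-one map from $\mathcal M$ onto $(\R\setminus\{0\})^U\times Z^+$. Up to a constant factor,
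\[
dM\,=\,\det (MM^T)_{UU}\,\prod_{u\in U}|x_u|\prod_{uv'\in B}|x_u\xi_v|^{-1}\;dx_U\,d\phi .
\]
\end{lem}

\begin{proof}
Given $(x_U,\phi)$, choose $\xi_v=\pm\sqrt{\phi_{g_v}}$ and put $M_{uv}=\phi_{uv'}/(x_u\xi_v)$. The conservation laws are then exactly (\ref{eq:system}). This describes the fibers.

Next, every edge of $H$ lies on a cycle with at most one ground edge. Since $B$ is connected, this is clear except for bridges of $B$. For a bridge, the side not containing $i$ has a primed node, because each $u\in U$ has degree at least two. The ground edge at that node closes the required cycle. Orient each of these cycles along its ground edge, if it has one. A generic positive combination of them lies in $Z^+$. Thus $\mathcal M$ is nonempty. The $x_u$ and $\xi_v$ are rational functions of $M$, so the complement of $\mathcal M$ has measure zero.

For the Jacobian, treat $x_U$ as independent of $M$. Define $\xi=M^Tx$ and $\phi\in\R^B$ as before, and let $\rho_u=\sum_v\phi_{uv'}=x_u(MM^Tx)_u$ for $u\in U$. Circulations correspond to the subspace $\{\rho=0\}$ of $\R^B$. For fixed $v$, the Jacobian matrix of $(M_{uv})_u\mapsto(\phi_{uv'})_u$ is a diagonal matrix plus a matrix of rank one. Its determinant is
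\[
\Bigl(1+\xi_v^{-1}\sum_u x_uM_{uv}\Bigr)\prod_u x_u\xi_v\,=\,2\prod_u x_u\xi_v ,
\]
where $u$ runs over the neighbors of $v'$ in $B$. So $(M,x_U)\mapsto(\phi,x_U)$ has Jacobian $2^{|V|}\prod_B x_u\xi_v$. At points with $\rho=0$, the map $(M,x_U)\mapsto(M,\rho)$ has Jacobian $\det(MM^T)_{UU}\prod_Ux_u$. The transition between these two coordinate systems preserves $\rho$. Hence the Jacobian of its restriction to $\{\rho=0\}$ is, up to a constant, the quotient of the two.
\end{proof}

For $q\in\D_\infty$ and $c>0$, let $\Bx_c(q)$ be the set of all $M\in\mathcal M$ for which
\[
-\ln|x_u|,\qquad-\ln|\xi_v|,\qquad-\ln|M_{uv}|,\qquad-\ln|M_{uu}|
\]
differ by at most $c$ from $h_u$, $h_{v'}$, $w_{uv}$ and $0$, respectively. For fixed $c$, all these boxes lie in one compact set of matrices with nonzero diagonal, because $w\ge0$.

\begin{lem}\label{lem:box}
\begin{enumerate}
\item[(a)] There is a constant $c_0$ such that, for each $c\ge c_0$, we have $\vol\Bx_c(q)\asymp e^{-\cost(q)}$ uniformly in $q\in\D_\infty$.
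\item[(b)] For every compact set $\mathcal K$ of matrices with nonzero diagonal there is a constant $c$ such that the boxes $\Bx_c(q)$, $q\in\D_\infty$, cover $\mathcal K\cap\mathcal M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the number of edges of $H$.

(a) On the box we have $|\phi_e|\asymp e^{-\tau_e}$ and $\det(MM^T)_{UU}\asymp1$. Let $\mathcal F$ be a minimum spanning tree. The values $\phi_e$ with $e\notin\mathcal F$ are linear coordinates on the space of circulations. So the image of the box in the coordinates $(x_U,\phi)$ has volume at most a constant times
\begin{equation}\label{eq:image}
\exp\Bigl(-\sum_{u\in U}h_u-\sum_{e\notin\mathcal F}\tau_e\Bigr).
\end{equation}

For the reverse bound, choose for each edge $e$ a cycle as in the definition of admissibility. Orient it along its ground edge, if any, and let $\chi_e$ be the unit flow around it. Consider $\phi=\sum_e t_e\,e^{-\tau_e}\chi_e$ with $t$ uniform in $[1,2]^N$. Every edge $b$ satisfies $|\phi_b|\le2Ne^{-\tau_b}$, and $\phi$ is positive on ground edges. The coefficient of $t_b$ in $\phi_b$ is $\pm e^{-\tau_b}$. Hence $|\phi_b|<\delta e^{-\tau_b}$ has probability at most $2\delta$. With $\delta=1/(4N)$, we can fix $t$ so that $|\phi_b|\ge\delta e^{-\tau_b}$ for all $b$.

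Now vary each coordinate $\phi_e$, $e\notin\mathcal F$, by at most $\delta e^{-\tau_e}/(2N)$. A tree edge $b$ on the fundamental cycle of $e$ has $\tau_b\le\tau_e$. So every $\phi_b$ changes by at most $\delta e^{-\tau_b}/2$. Let also $e^{h_u}x_u$ range over $[1,2]$ for $u\in U$. The resulting set has volume comparable to (\ref{eq:image}). By the formulas for the fibers in Lemma \ref{lem:coord}, its preimage lies in $\Bx_{c_0}(q)$, where $c_0$ depends only on $N$.

On the box, the density in Lemma \ref{lem:coord} is comparable to
\[
\exp\Bigl(-\sum_Uh_u+\sum_{e\in B}\tau_e-\sum_{u\to v} w_{uv}\Bigr).
\]
The product of this with (\ref{eq:image}) is $e^{-\cost(q)}$, since the ground edges have total level $2\sum_vh_{v'}$.

(b) For $M\in\mathcal K\cap\mathcal M$, let $q$ be the weighting given by the negative logarithms of $|x_u|$, $|\xi_v|$ and $|M_{uv}|$. Then $w$ is bounded below, and $\tau_e+\ln|\phi_e|$ is bounded. Decompose $\phi$ into at most $N$ cycle flows that agree with $\phi$ in sign. Each of these cycles has at most one ground edge, since all ground edges flow into $i$. Each edge $e$ lies on one whose value is at least $|\phi_e|/N$, and every edge $b$ of that cycle has $|\phi_b|\ge|\phi_e|/N$.

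Thus $q$ satisfies the inequalities of one of the cones of $\D_\infty$ up to a bounded error. By Hoffman's bound \cite{Hoffman}, the distance from a point to a nonempty polyhedron is at most a constant times its largest violation of the defining inequalities. So $q$ lies within bounded distance of $\D_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat cubes $\Omega=[-r,r]^E$. Write $\D_\infty$ as a finite union of closed simplicial cones on which the cost is linear. Let $\sigma$ be one of them, with linearly independent generators $q_1,\dots,q_k$. Let $\Lambda_\sigma$ be the set of their nonnegative integer combinations. Every point of $\sigma$ is within bounded distance of $\Lambda_\sigma$, and the boxes $\Bx_c(q)$ with $q\in\Lambda_\sigma$ have bounded overlap.

These boxes lie in a set of finite volume on which $x_j$ is bounded. Applying Lemma \ref{lem:box}(a) to the multiples of $q_s$, we get $\cost(q_s)>0$ and $h_j(q_s)\ge0$. If $h_j$ does not vanish on $\sigma$, it follows that
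\begin{equation}\label{eq:sum}
\sum_{q\in\Lambda_\sigma,\ h_j(q)\ge t}e^{-\cost(q)}\ \asymp\ e^{-\ell_\sigma t}\,t^{m_\sigma-1}\qquad(t\to\infty),
\end{equation}
where $\ell_\sigma$ is the smallest ratio $\cost(q_s)/h_j(q_s)$ and $m_\sigma$ is the number of generators attaining it. Indeed, the sum is comparable to the tail of a sum of independent exponential variables with these ratios as rates. The minimum of the cost on $\sigma\cap\{h_j=1\}$ is $\ell_\sigma$, and it is attained on a simplex of dimension $m_\sigma-1$. If $h_j$ vanishes on $\sigma$, the sum is empty for $t>0$.

Put $t=-\ln\lambda$, and let $\mathcal K$ be the set of matrices with $a\in[-r,r]^E$ and $d\in[1,2]^T$. By Lemma \ref{lem:box}(b), the tube in $\mathcal K$ is covered, up to a null set, by boxes with centers in $\bigcup_\sigma\Lambda_\sigma$ and $h_j\ge t-O(1)$. Conversely, the boxes $\Bx_{c_0}(q)$ with $h_j\ge t+O(1)$ lie in the tube, and on them
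\begin{equation}\label{eq:abound}
|a_{uv}|\le e^{2c_0-w_{uv}}.
\end{equation}
So (\ref{eq:sum}) proves the claim for $r\ge r_\infty:=e^{2c_0}$.

The set $\D_0$ is the union of those $\sigma$ that contain a point with $w>0$. Take the constant $c$ of Lemma \ref{lem:box}(b) for $r=1$, and put $r_0=e^{-c}/3$. If $r\le r_0$, then any box $\Bx_c(q)$ that meets $\mathcal K$ has $w>0$. So only the cones of $\D_0$ enter the upper bound. For the lower bound, translate $\Lambda_\sigma$ by a large multiple of a point of $\sigma$ with $w>0$. This changes (\ref{eq:sum}) by a bounded factor, and by (\ref{eq:abound}) it moves all the boxes into the region $a\in[-r,r]^E$.
\end{proof}

\section{Changing the parameter space}\label{sec:omega}

We return to an arbitrary DAG, and ask how much the RLCT can depend on $\Omega$.

\begin{thm}\label{thm:omega}
For every triple and every $\Omega$, the RLCT $(\ell,m)$ satisfies
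\[
\ell=\ell_0=\ell_\infty\le1\qquad\text{and}\qquad m_0\le m\le m_\infty\le2p-|S|.
\]
If $\ell<1$, then $m_0=m=m_\infty$.
\end{thm}

The proof uses the rescaling of variables from \cite{Draisma}. Allow the error $\epsilon_v$ to have variance $\omega_v$, and write $f(a,\omega)$ for the resulting minor of $\Sigma$. With $\Pi=(I-A)^{-1}$, the Cauchy--Binet formula gives
\[
f(a,\omega)=\sum_{|J|=|S|+1}c_J(a)\prod_{v\in J}\omega_v,\qquad c_J=\det\Pi_{J,iS}\cdot\det\Pi_{J,jS}.
\]
For $\sigma\in(\R\setminus\{0\})^V$ put $a^\sigma_{uv}=a_{uv}\sigma_v/\sigma_u$. This substitution multiplies each $c_J$ by a Laurent monomial in $\sigma$, and
\begin{equation}\label{eq:scale}
f(a^\sigma)\,=\,\sigma_i\sigma_j\prod_{s\in S}\sigma_s^2\cdot f(a,\sigma^{-2}).
\end{equation}
Let $V_r(\lambda)$ be the tube volume on $[-r,r]^E$. By (\ref{eq:scale}), there is a constant $C$ with
\begin{equation}\label{eq:average}
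V_{r/2}(\lambda/C)\,\lesssim\,\vol\{(a,\omega)\in[-r,r]^E\times[1,2]^V:|f(a,\omega)|\le\lambda\}\,\lesssim\,V_{2r}(C\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
By (\ref{eq:scale}) with $\sigma_i=-1$ and all other $\sigma_v=1$, the polynomial $f$ takes both signs in every ball around the origin. So the tube has volume $\gtrsim\lambda$, and $\ell_0\le1$.

Put $\gamma(a)=\max_J|c_J(a)|$ and $Y_r(\lambda)=\vol\{a\in[-r,r]^E:\gamma(a)\le\lambda\}$. For $\sigma_v=\varepsilon^v$ with $\varepsilon$ small, the map $a\mapsto a^\sigma$ sends $[-r,r]^E$ into $[-r_0,r_0]^E$ and changes $\gamma$ by a bounded factor. Since $|f|\lesssim\gamma$, we get
\[
Y_r(\lambda)\lesssim\lambda^{\ell_0}(1+|\ln\lambda|)^{m_0-1}\qquad\text{for all }\lambda>0.
\]
For $0<s<1$ we have $\int_1^2|\alpha+\beta\omega|^{-s}d\omega\lesssim\max(|\alpha|,|\beta|)^{-s}$. Applying this to one variance at a time gives $\int_{[1,2]^V}|f(a,\omega)|^{-s}d\omega\lesssim\gamma(a)^{-s}$. Markov's inequality and (\ref{eq:average}) now yield
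\[
V_{r/2}(\lambda/C)\,\lesssim\int_{[-r,r]^E}\min\{1,(\lambda/\gamma)^s\}\,da\,\lesssim\,\sum_{k\ge0}2^{-ks}\,Y_r(2^k\lambda).
\]
If $\ell_0<1$, choose $s\in(\ell_0,1)$. The sum is then $O(\lambda^{\ell_0}(-\ln\lambda)^{m_0-1})$ for every $r$. If $\ell_0=1$, letting $s$ approach $1$ shows that $\ell_\infty\ge1$. Tube volumes increase with $\Omega$, so this proves everything except the bound on $m_\infty$.

For that bound we show that a minimizer in $\D_\infty$ is determined by $h$. If $(h,w)$ and $(h,\tilde w)$ are admissible, then so is $(h,\min(w,\tilde w))$: for each edge, use the cycle from the weighting that gives it the lower level. For fixed $h$, the cost is a constant plus $\max_{\mathcal F}\sum_{e\notin\mathcal F}\tau_e$, where $\mathcal F$ runs over the spanning trees. In an admissible weighting each edge is maximal on some cycle, so it is omitted by some minimum spanning tree. Therefore raising $w$ at an admissible weighting strictly raises the cost. Two minimizers with the same $h$ must thus both equal their minimum.

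Finally, $H$ has at most $(p-|S|-1)+(p+1)$ nodes other than $i$, and the coordinate $h_j$ is fixed.
\end{proof}

\begin{cor}\label{cor:var}
Let the error variances be parameters ranging over $[\delta,1]$. For every $\Omega$ and all sufficiently small $\delta>0$, the RLCT on $\Omega\times[\delta,1]^V$ is $(\ell_\infty,m_\infty)$.
\end{cor}

\begin{proof}
By (\ref{eq:scale}), fixing $\omega$ amounts to replacing $\Omega$ by its image under $a_{uv}\mapsto a_{uv}\sqrt{\omega_u/\omega_v}$. All these images lie in one cube. For small $\varepsilon$ and $\omega$ near $(\varepsilon^v)_{v\in V}$, they contain $[-r_\infty,r_\infty]^E$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Bounds on the multiplicity}\label{sec:bounds}

For the strong-faithfulness volume, the bound of Theorem \ref{thm:omega} can be replaced by an optimal one.

\begin{thm}\label{thm:bound}
For every DAG on $p$ nodes and every $\Omega$, the RLCT of $V_G(\lambda)$ is either $(1,m)$ with $m\le p-1$, or $(1/2,m)$ with $m\le p-3$.
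\end{thm}

The first bound is attained by the chain $1\to\cdots\to p$ \cite[Theorem 5.1]{LUSB}. The second is attained by the graph $1\to3\leftarrow2$, $3\to4\to\cdots\to p$ \cite[Example 6.4]{LUSB}.

We begin with a general lemma. Bounding a threshold by that of an initial monomial is a known device, see for instance \cite{dFEM}. We need a version that also controls the multiplicity.

\begin{lem}\label{lem:lead}
Let $F$ be a nonconstant real polynomial in $n$ variables. Suppose that, for some positive weights, $y^\kappa$ is its unique monomial of highest weight. Let $k$ be the largest entry of $\kappa$, and suppose that it occurs $\mu$ times. Then, on every compact set,
\[
\vol\{|F|\le\lambda\}\,\lesssim\,\lambda^{1/k}(-\ln\lambda)^{\mu-1}.
\]
\end{lem}

\begin{proof}
Perturb the weight vector $\theta$ so that its entries are linearly independent over $\mathbb Q$. Then every nonzero $g\in\C[y]$ has a leading monomial $y^\beta$. For any $z\in\C^n$, the polynomials $t^{\theta\cdot\beta}g(z+t^{-\theta}y)$ converge to a nonzero multiple of $y^\beta$ as $t\to0$. The complex log canonical threshold at a point is lower semicontinuous under locally uniform convergence \cite[Theorem 0.2(3)]{DK}. Hence
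\begin{equation}\label{eq:lct}
\lct_z(g)\,\ge\,1/\max\nolimits_s\beta_s\qquad\text{for all }z\in\C^n.
\end{equation}

Take a log resolution $\pi$ of $F$ defined over $\R$. Along its divisors, let $F$ vanish to orders $N_s$ and the Jacobian to orders $\nu_s-1$. By (\ref{eq:lct}), all ratios $\nu_s/N_s$ are at least $1/k$. By the monomial case \cite[Theorem 7.1]{LUSB}, it suffices to show that no $\mu+1$ divisors with ratio $1/k$ have a common point.

Suppose otherwise, and let $Z$ be a component of their intersection. Then $\dim Z<n-\mu$. So the $n-\mu$ variables with $\kappa_s<k$ satisfy a nonzero polynomial relation $\psi=0$ on $\pi(Z)$. Blow up $Z$, and let $\nu$ be the sum of the $\mu+1$ numbers $\nu_s$. Along the exceptional divisor, the Jacobian has order $\nu-1$, the polynomial $F$ has order $k\nu$, and $\psi$ has order at least $1$. For each integer $L\ge1$ there is therefore a point $z$ with
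\[
\lct_z(F^L\psi)\le\frac{\nu}{Lk\nu+1}<\frac1{Lk}.
\]
For large $L$, the largest exponent in the leading monomial of $F^L\psi$ is $Lk$. This contradicts (\ref{eq:lct}).
\end{proof}

Call a d-connecting path \emph{strict} if all its colliders lie in $S$.

\begin{prop}\label{prop:triple}
Let $(\ell,m)$ be the RLCT of a triple on any $\Omega$.
\begin{enumerate}
\item[(a)] If the triple has a strict path, then $\ell=1$ and $m\le p-1$.
\item[(b)] Always $\ell\ge1/2$. If $\ell=1/2$, then $S\ne\emptyset$ and $m\le p-2-|S|$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Delete the edges leaving $S$. By (\ref{eq:scale}), they do not occur in $f(a,\omega)$. Choose a strict path $P$ with the fewest colliders. Call a node of $P$ a \emph{top} if no edge of $P$ points into it. Let $\mathcal A$ be the set of ancestors of the tops.

We claim that $\mathcal A$ meets $P$ only in the tops. Otherwise there is a directed path, with interior off $P$, from a node $v$ of $P$ to a top $t\ne v$. By acyclicity, the part of $P$ between $t$ and $v$ contains a collider. Replacing that part by the directed path gives a strict path with fewer colliders, a contradiction.

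Put $t_v=1/\omega_v$ for $v\in\mathcal A$ and $t_v=\omega_v$ otherwise, and consider the polynomial
\[
F(a,t)\,=\,f(a,\omega)\prod_{v\in\mathcal A}t_v\,=\,\sum_Jc_J(a)\prod_{v\in J\triangle\mathcal A}t_v .
\]
Since $\mathcal A$ is closed under taking ancestors, there is a function $\theta:V\to\R$ that increases strictly along edges, is negative on $\mathcal A$, and is positive elsewhere. Give $a_{uv}$ the weight $\theta(v)-\theta(u)$ and $t_v$ the weight $2|\theta(v)|$. These weights are positive. Writing $\theta(J)=\sum_{v\in J}\theta(v)$, the polynomial $c_J$ has weight $\theta(iS)+\theta(jS)-2\theta(J)$, and its cofactor in $F$ has weight $2\theta(J)-2\theta(\mathcal A)$. So $F$ is homogeneous. Consequently, every vertex of its Newton polytope is the leading monomial for some positive weights.

Let $J_0$ consist of the tops and the nodes of $S$ off $P$. Tops and colliders alternate along $P$, so $|J_0|=|S|+1$. Set all parameters off $P$ to zero. Then $\Pi_{J_0,iS}$ and $\Pi_{J_0,jS}$ become triangular after reordering. Their determinants are, up to sign, the products of the parameters on the edges of $P$ that point towards $i$ and towards $j$, respectively. Hence
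\[
\prod_{e\in P}a_e\prod_{v\in J_0\triangle\mathcal A}t_v
\]
is the only monomial of $F$ that has this $t$-part and uses no edge off $P$. As $F$ has degree at most one in each $t_v$, these conditions define a face of the Newton polytope. The monomial is therefore a vertex.

It is squarefree. By the claim, $J_0\triangle\mathcal A$ is disjoint from $P$, so its degree is at most $p-1$. Lemma \ref{lem:lead} and (\ref{eq:average}) give $V_r(\lambda)\lesssim\lambda(-\ln\lambda)^{p-2}$ for every $r$. Theorem \ref{thm:omega} gives $\ell\le1$.

(b) By Cauchy--Binet, $\pm f=\sum_J\det(I-A)_{iR,J}\det(I-A)_{jR,J}$. So $f$ has degree at most two in each row of $A$ indexed by $R$, and degree at most one in every other row. In each monomial, all exponents are at most $2$, and at most $|R|=p-2-|S|$ of them equal $2$. Apply Lemma \ref{lem:lead} to $f$. If $S=\emptyset$, then every d-connecting path is strict, and (a) applies.
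\end{proof}

\begin{lem}\label{lem:strict}
Either every triple of $G$ has a strict path, or there is a triple for which $f$ is divisible by the square of a parameter.
\end{lem}

\begin{proof}
For non-adjacent nodes $y,z$, let $D=D(y,z)$ be the set of descendants of their common children. Note that $y,z\notin D$.

Suppose first that, for some such pair, a node $v\in D$ has only one parent $u$ in $D\cup\{y,z\}$. Then $u\in D$. Let $S$ consist of $v$ and the ancestors of $v$ outside $D\cup\{y,z\}$. A common child d-connects $y$ and $z$ given $S$. To compute $f$ for this triple, we may restrict to the ancestors of $v$ and delete the edges leaving $S$. Then $u\to v$ is the only edge at $v$. By (\ref{eq:scale}) with $\sigma_v=-1$, the polynomial $f$ is even in $a_{uv}$. If $a_{uv}=0$, the remaining nodes of $D\setminus\{v\}$ have no descendants in $S\cup\{y,z\}$ and can be marginalized. After that, $y$ and $z$ have no common child and $R$ is empty, so $f=\pm K_{yz}=0$. Hence $a_{uv}^2$ divides $f$.

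Now suppose that, for all such pairs, every node of $D$ has at least two parents in $D\cup\{y,z\}$. Going backwards from $v\in D$, one can reach $\{y,z\}$ while avoiding any given node other than $v$. By Menger's theorem, there are directed paths from $y$ and from $z$ to $v$, inside $D\cup\{y,z\}$, that meet only at $v$.

Given a triple, choose a d-connecting path that minimizes first the number of colliders, then the number of colliders outside $S$, and then the length. Suppose that it contains $y\to c\leftarrow z$ with $c\notin S$. Removing $c$ leaves two pieces, one ending at $y$ and one at $z$.

If $y$ and $z$ are adjacent, say $y\to z$, join the pieces by this edge. The collider $c$ disappears. The only possible new collider is $z$, which is an ancestor of $c$. This contradicts minimality.

Otherwise, let $s$ be the first node of $D(y,z)\cap S$ in the topological order. Take paths from $y$ and $z$ to $s$ as above. Their interior nodes avoid $S$. If they meet the two pieces only in $y$ and $z$, then inserting them replaces the collider $c$ by $s$. This again contradicts minimality.

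In the remaining case, some ancestor of $s$ in $D$ lies on one of the pieces. Follow a directed path towards it from a common child of $y$ and $z$, and stop at the first node $b$ that lies on a piece. By symmetry, assume that $b$ is on the piece of $z$. Go from $y$ to $b$ along this directed path, and then continue along the old path, away from $z$. The inserted nodes lie in $D$ and precede $s$, so they avoid $S$. Since $b$ is an ancestor of $s$, the new path is d-connecting.

It has lost the collider $c$, and only $b$ can have become a collider. If it has, then the old path left $b$ in the direction of $z$ by an outgoing edge. As $b$ is a descendant of $z$, the old path had a collider between $b$ and $z$, which is lost as well. So the number of colliders has dropped, a contradiction. The chosen path is therefore strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If every triple has a strict path, apply Proposition \ref{prop:triple}(a). Otherwise Lemma \ref{lem:strict} provides a tube of volume $\gtrsim\lambda^{1/2}$, and Proposition \ref{prop:triple}(b) applies.
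\end{proof}

\section{Asymptotics for graphs with terminal colliders}\label{sec:terminal}

We say that $G$ has \emph{terminal colliders} if every node with two non-adjacent parents is childless. This includes all decomposable models, that is, all DAGs in which the parents of each node are pairwise adjacent. In particular it includes complete graphs and rooted trees. It also includes bipartite graphs oriented from one side to the other. For this class the RLCT has a closed form.

Let $Q$ be the set of childless nodes, and let $N=V\setminus Q$. Given a triple, let $\Gamma$ be the subgraph of the skeleton induced on
\[
W=\{i,j\}\cup(N\setminus S)\cup(Q\cap S).
\]

\begin{thm}\label{thm:terminal}
Suppose that $G$ has terminal colliders, and let $\Omega$ be arbitrary. Then $f\not\equiv0$ if and only if $i$ and $j$ are connected in $\Gamma$. In that case the RLCT is $(1,k+1)$, where $k$ is the number of nodes in $W\setminus\{i,j\}$ whose removal separates $i$ from $j$ in $\Gamma$. Moreover,
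\[
V_G(\lambda)\,\asymp\,\lambda(-\ln\lambda)^{m-1},
\]
where $m$ is the number of edges in a longest induced path of the skeleton.
\end{thm}

\begin{proof}
By (\ref{eq:average}) we may let the variances range over $[1,2]$. We first rewrite the partial correlation in terms of a symmetric matrix with free entries.

Let $K^0$ be the concentration matrix of $X_N$. The parents of each node of $N$ are pairwise adjacent, so the off-diagonal entries of $K^0$ are supported on the skeleton. Define a symmetric $V\times V$ matrix $L$ by
\[
L_{NN}=K^0,\qquad L_{NQ}=A_{NQ},\qquad L_{QQ}=-\diag(\omega_Q).
\]
Cholesky factorization recovers $(a,\omega)$ smoothly from $L$. By counting dimensions, the entries of $L$ on the diagonal and on the edges are coordinates on the parameter space. Every principal submatrix of $L$ is invertible, because $L_{NN}$ is positive definite and $L_{QQ}$ is negative definite. Define $z\in\R^W$ by $z_i=1$ and $(L_{WW}z)_v=0$ for $v\ne i$.

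We claim that $z_j$ is the partial correlation times a nowhere vanishing function. Let $y$ be the conditional mean of $X$ given $X_i=1$ and $X_S=0$. Under these constraints it minimizes
\[
y_N^TK^0y_N+\sum_{q\in Q}\bigl((A^Ty)_q-y_q\bigr)^2/\omega_q .
\]
Put $\zeta_u=y_u$ for $u\in N$ and $\zeta_q=((A^Ty)_q-y_q)/\omega_q$ for $q\in Q$. Then $\zeta$ is supported on $W$. We have $(L\zeta)_u=0$ for $u\in N\setminus iS$, and $(L\zeta)_q=y_q$ for $q\in Q$. Also, $\zeta_i$ equals $1$ if $i\in N$ and $-1/\operatorname{Var}(X_i|X_S)$ if $i\in Q$. If $j\in N$, it follows that $y_j=\zeta_iz_j$. If $j\in Q$, then $\zeta_j=0$ and $y_j=L'_{ji}\zeta_i=-L'_{jj}\zeta_iz_j$, where $L'$ is the Schur complement of $L_{WW}$ onto $\{i,j\}$. This proves the claim.

If $i$ and $j$ lie in different components of $\Gamma$, then $z_j\equiv0$. Otherwise we replace $\Gamma$ by their component.

\emph{Lower bound.} Let $i=v_0,v_1,\dots,v_{k+1}=j$ list $i$, the separating nodes in order, and $j$. Solving the equations on the component of $\Gamma-v_{s-1}$ that contains $j$ gives $z_{v_s}=G_s\,z_{v_{s-1}}$, where $G_s$ is analytic in $L$. Thus $z_j=G_1\cdots G_{k+1}$.

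Fix a shortest path from $i$ to $j$, and set the entries on all other edges to zero. On this subspace, $G_s$ is a nonvanishing function times the product of the entries along the stretch from $v_{s-1}$ to $v_s$. Choose a point of the subspace, close to a diagonal matrix, at which exactly one entry in each stretch vanishes. There $G_1,\dots,G_{k+1}$ vanish with independent differentials. So the tube has volume $\gtrsim\lambda(-\ln\lambda)^k$. The same path argument shows that no $z_v$ vanishes identically.

\emph{Upper bound.} For nonempty $Y\subset W\setminus\{i\}$, the invertibility of $L_{YY}$ gives
\[
\max_{v\in Y}|z_v|\,\le\,C\max\{|z_u|:u\notin Y\text{ is adjacent to }Y\},
\]
with $C\ge1$ uniform on compact sets. Grow a spanning tree from $i$ as follows. Among the nodes already reached that have an unreached neighbor, choose $u$ with $|z_u|$ largest. Attach such a neighbor $v$, and write $\pi(v)=u$. Taking $Y$ to be the set of unreached nodes, we see that $v$ and each of its neighbors $b$ satisfy $|z_v|,|z_b|\le C|z_{\pi(v)}|$. Off a null set, the ratios $g_v=z_v/z_{\pi(v)}$ therefore satisfy
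\[
|g_v|\le C\qquad\text{and}\qquad|z_v|\ge|g_v|\,|z_b|/C\quad\text{for every neighbor $b$ of $v$}.
\]
By Menger's theorem, there are two paths from $i$ to $j$ whose only common nodes are $v_0,\dots,v_{k+1}$. Multiply the last inequality along each path and take the geometric mean. This gives
\begin{equation}\label{eq:twopaths}
|z_j|\,\gtrsim\,\prod_{s=1}^{k+1}|g_{v_s}|\cdot\prod_{v}|g_v|^{1/2},
\end{equation}
where $v$ runs over the other nodes of the two paths.

Fix the tree, for which there are finitely many choices, and fix the entries of $L$ that are not on its edges. The ratios $g$ determine $z$. The equations for $z$ then determine the tree entries, working from the leaves. So the map from the tree entries to $g$ is injective. The derivative of the equations with respect to the tree entries is triangular, with determinant $\prod_vz_{\pi(v)}$. The derivative of $z$ with respect to $g$ has the same determinant. Hence our map has Jacobian $\pm1/\det L_{W\setminus i,W\setminus i}$, which is $\asymp1$ in absolute value. We may thus compute volumes in the coordinates $g$, and (\ref{eq:twopaths}) bounds the tube volume by $O(\lambda(-\ln\lambda)^k)$.

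Finally, a shortest path from $i$ to $j$ in $\Gamma$ is induced in the skeleton and has at least $k+1$ edges. Conversely, let an induced path with ends $i,j$ be given. Let $S$ consist of its interior nodes in $Q$ and the nodes of $N$ off the path. Then $\Gamma$ is this path, and $k+1$ is its length.
\end{proof}

For complete graphs, Theorem \ref{thm:terminal} gives $m=1$, as in \cite[Theorem 4.1]{LUSB} and \cite{Draisma}. For rooted trees it gives \cite[Theorem 5.1]{LUSB}. For bipartite graphs it has the following consequence.

\begin{cor}\label{cor:hard}
Computing the multiplicity of $V_G(\lambda)$ is NP-hard, even for bipartite DAGs with $\ell=1$ and $\Omega=[-1,1]^E$.
\end{cor}

\begin{proof}
Deciding whether a bipartite graph has an induced path of a given length is NP-complete \cite[Problem GT23]{GJ}. Orient all edges from one side to the other and apply Theorem \ref{thm:terminal}.
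\end{proof}

\section{Discussion}

Theorem \ref{thm:main} reduces the order of every tube volume, including its logarithmic factor, to finitely many linear programs. Taking the dominant pair over all triples gives the order of $V_G(\lambda)$. By Corollary \ref{cor:hard}, no formula for the latter can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$.

Three questions remain open here. First, when $\ell=1$ and $m_0<m_\infty$, we only bound the multiplicity on parameter spaces of intermediate size, which may include the unit cube. Example \ref{ex:four} shows that it does jump with the size. Second, we have not proved $m<p$ for every individual triple. Proposition \ref{prop:triple} covers the triples with a strict path and those with $\ell=1/2$, and for the others we have only $m\le2p-|S|$. Third, the number of cones in Theorem \ref{thm:main} can be exponential, and we do not know whether the multiplicity of a single triple can be computed in polynomial time.

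\end{document}
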